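\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\ta}{\bm{\tau}}
\newcommand{\ph}{\bm{\varphi}}
\newcommand{\ps}{\bm{\psi}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
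\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hp}{\mathcal{H}_p(\Gamma)}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Optimality conditions for stochastic Newtonian fluids]
{A short proof of the optimality conditions for the boundary control of
stochastic Newtonian fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the first-order optimality conditions of Chemetov and
Cipriano for the 2D stochastic Navier-Stokes equations controlled through
Navier-slip boundary data. We first show that the energy of the state has
Gaussian tails. Next, we solve the backward adjoint equation and pair its
solution directly with the difference of two states. This gives the expansion
of the cost functional without a linearized equation and without differentiating
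the control-to-state mapping. The argument needs no relation between the
viscosity and the size of the noise.
\end{abstract}

\maketitle
\tableofcontents

\textit{Mathematics Subject Classification (2020)}: 60H15, 76D55, 93E20, 49K45.

\medskip
\textit{Key words}: Stochastic Navier-Stokes equations, boundary control,
Navier-slip conditions, adjoint equation, optimality conditions.

\section{Introduction}

Injection and suction through the wall is a standard way of steering a flow.
For deterministic planar flows with slip, the corresponding optimality system
was derived in \cite{CC18}. For random flows, most results concern forces acting
inside the domain, see for instance \cite{B99}, \cite{BT21}, \cite{TC25}.
Tangential boundary controls for the linear stochastic Stokes equations are
treated in \cite{BT20}.

Let $\OO\subset\mathbb{R}^2$ be a bounded domain with boundary $\Gamma\in C^2$,
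outer normal $\n$ and unit tangent $\ta$. We are concerned with the system
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
d\y=(\nu\Delta\y-(\y\cdot\nabla)\y-\nabla\pi)\,dt+\G(t,\y)\,d\W_t
 &\text{in }\OO_T=(0,T)\times\OO,\\[1mm]
\dv\y=0&\text{in }\OO_T,\\[1mm]
\y\cdot\n=a,\qquad[2D(\y)\n+\alpha\y]\cdot\ta=b
 &\text{on }\Gamma_T=(0,T)\times\Gamma,\\[1mm]
\y(0)=\y_0&\text{in }\OO,
\end{array}\right.
\end{equation}
where $\nu,\alpha>0$, $D(\y)$ is the symmetric part of $\nabla\y$, and $\W$ is
an $m$-dimensional Wiener process. Given a target $\y_d$ and
$\lambda_1,\lambda_2>0$, problem $(\mathcal P)$ is to minimize
\[
J(a,b)=\frac12\,\E\int_{\OO_T}|\y-\y_d|^2\,d\mathbf{x}dt
+\frac12\,\E\int_{\Gamma_T}(\lambda_1|a|^2+\lambda_2|b|^2)\,d\gamma dt
\]
over a set $\A$ of bounded random controls $(a,b)$.

Chemetov and Cipriano proved the existence of minimizers in \cite{CC24}, and
obtained the first-order optimality conditions in \cite[Theorem 10.1]{CC25}.
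Their proof, the only one we know, passes through the linearized equation, the
G\^ateaux derivative of the control-to-state mapping and an $H^2$-theory of the
adjoint equation. Each stage has its own exponential weight. The weights are
integrable thanks to a condition, \cite[(10.1)]{CC25}, which requires the noise
to be small relative to the viscosity.

Our proof rests on three observations.
\begin{enumerate}
\item Under the assumption on $\G$ made in \cite{CC25}, the martingale in the
energy balance has \emph{bounded} quadratic variation. So the energy has
Gaussian tails and the weights have moments of all orders. No constants have to
be tracked, and the smallness condition disappears.
\item The gradient of a harmonic function lifts the normal velocity and is
orthogonal to every solenoidal tangent field. With this lifting, no time
derivative of the controls enters the state equation or the duality relation.
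\item It\^o's formula for the product of the adjoint state with the
\emph{difference of two states} gives the increment of $J$ exactly. A Lipschitz
estimate controls the remainder, so no linearized equation is needed.
\end{enumerate}
The optimality condition is thus obtained from energy estimates alone. The
$H^2$-regularity of the adjoint state is proved separately, with a fixed
Galerkin basis.

Three points in the statement of \cite{CC25} have to be made precise. The
filtration must have the martingale representation property. The inequality
holds in the \emph{admissible} directions, which are those used in the proof in
\cite{CC25}, although it is printed there for all directions. Finally, if
$\Gamma$ is only $C^2$, the adjoint normal stress must be understood in
$H^{-1/2}(\Gamma)$; it is a classical trace if $\Gamma\in C^3$.
Remark~\ref{rem} shows that the statement is false without each of these
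provisions.

Several of our tools are borrowed. Exact increment formulas in optimal control
go back to Rozono\`er \cite{Roz}. The harmonic gradient is one part of the Stokes
lifting in \cite{CC24}, and the $L_6$--$L_3$ splitting in \eqref{key} is used in
\cite{CC25}. That slip conditions allow the pressure to be recovered from a
Neumann problem is known from \cite{BMR}. Lemma~\ref{back} is a variant of the
$L_p$-estimates of \cite{BDHPS}, and random weights for backward equations appear
in \cite{EH}. Section~\ref{sreg} combines Lions' energy method for time-dependent
forms \cite{Lions} with the C\'ea and Aubin-Nitsche arguments \cite{Cia}; for
deterministic flows with time-dependent friction see \cite{MO}. No result of
\cite{CC25} is used.

The paper is organized as follows. Section~\ref{sset} fixes the setting, and
Section~\ref{sstate} contains the two estimates for the state. The adjoint
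equation is solved in Section~\ref{sadj}, and its regularity is the subject of
Section~\ref{sreg}. The duality relation is derived in Section~\ref{sdual} and
the optimality condition in Section~\ref{smain}.

\section{Functional setting and the state equation}\label{sset}

We write $\|\cdot\|_s$ for the norm of $L_s(\OO)$, $(\cdot,\cdot)$ for the inner
product of $L_2(\OO)$, and $\langle\cdot,\cdot\rangle$ for the duality between
$H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. Let
\[
X=\{\vv\in L_2(\OO):\dv\vv=0\},\quad H=\{\vv\in X:\vv\cdot\n=0\},\quad
V=H\cap H^1(\OO),
\]
and let $\PP$ be the orthogonal projector of $L_2(\OO)$ onto $H$. For
$\vv,\w,\ph\in H^1(\OO)$ put
\[
(\vv,\ph)_V=2(D\vv,D\ph)+\alpha\int_\Gamma\vv\cdot\ph\,d\gamma,\qquad
B(\vv,\w,\ph)=((\vv\cdot\nabla)\w,\ph).
\]
By Korn's inequality, $\|\cdot\|_V$ is equivalent to $\|\cdot\|_{H^1}$ on $V$.
We have $|B(\vv,\w,\ph)|\leqslant\|\vv\|_4\|\nabla\w\|_2\|\ph\|_4$ and
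\begin{equation}\label{skew}
B(\vv,\w,\ph)+B(\vv,\ph,\w)=\int_\Gamma(\vv\cdot\n)(\w\cdot\ph)\,d\gamma
\qquad\text{if }\dv\vv=0 .
\end{equation}

Recall the interpolation inequalities
\begin{equation}\label{GN}
\|\vv\|_s\leqslant C\|\vv\|_2^{2/s}\|\vv\|_{H^1}^{1-2/s}\quad(2\leqslant s<\infty),
\qquad\|\vv\|_{L_2(\Gamma)}^2\leqslant C\|\vv\|_2\|\vv\|_{H^1}.
\end{equation}
They show that the energy norm
\[
\tn{\vv}^2=\|\vv\|_{L_\infty(0,T;L_2(\OO))}^2+\|\vv\|_{L_2(0,T;H^1(\OO))}^2
\]
controls the norms of $L_4(\OO_T)$ and $L_4(0,T;L_2(\Gamma))$. Set
\[
\kappa(\y)=(1+\|\y\|_2)(1+\|\y\|_{H^1}^2).
\]
Then $\|\y\|_6^3\leqslant C\kappa(\y)$, and \eqref{GN} with Young's inequality
gives, for every $\delta>0$,
\begin{equation}\label{key}
\big\||\y|\,|\vv|\big\|_2^2\leqslant\|\y\|_6^2\|\vv\|_3^2
\leqslant\delta\|\vv\|_{H^1}^2+C_\delta\,\kappa(\y)\|\vv\|_2^2 .
\end{equation}

By the regularity of the Neumann problem \cite[Theorem I.1.10]{GR}, the map
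\begin{equation}\label{Neu}
h\mapsto(\Delta h,\partial_\n h),\qquad
H^2(\OO)/\mathbb{R}\to\Big\{(\phi,f)\in L_2(\OO)\times H^{1/2}(\Gamma):
\int_\OO\phi=\int_\Gamma f\Big\},
\end{equation}
is an isomorphism. Hence every $\ps\in H^1(\OO)$ is the sum of $\PP\ps\in V$ and
the gradient of an $H^2$-function. For $f\in H^{1/2}(\Gamma)$ with zero mean we
put $Nf=\nabla h$, where $\Delta h=0$ and $\partial_\n h=f$. Thus
\[
Nf\in X,\qquad Nf\cdot\n=f,\qquad Nf\perp H,\qquad
\|Nf\|_{H^1}\leqslant C\|f\|_{H^{1/2}(\Gamma)} .
\]

We use two facts from stochastic calculus. First, a continuous local martingale
with $M_0=0$ and $\langle M\rangle_T\leqslant c$ satisfies (see \cite[IV.3.16]{RY})
\begin{equation}\label{Bern}
P(M^*>x)\leqslant2e^{-x^2/(2c)},\qquad M^*=\sup_{t\leqslant T}|M_t| .
\end{equation}
The second is the following standard form of It\^o's formula.

\begin{lemma}\label{Ito}
Let $\vv_1,\vv_2$ be adapted processes whose paths are bounded in $H$ and belong
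to $L_2(0,T;V)$. Assume that
$d(\vv_i,\ph)=\Phi_i(\ph)\,dt+(\mathbf{s}_i,\ph)\,d\W_t$ for all $\ph\in V$, where
$\Phi_i$ is linear and, almost surely, $\mathbf{s}_i\in L_2(0,T;H^m)$ and
\[
|\Phi_i(\ph)|\leqslant c_1(t)\|\ph\|_V+c_2(t)\|\ph\|_2,\qquad
c_1\in L_2(0,T),\quad c_2\in L_1(0,T).
\]
Then the paths are continuous in $H$, and
\[
d(\vv_1,\vv_2)=[\Phi_1(\vv_2)+\Phi_2(\vv_1)+(\mathbf{s}_1,\mathbf{s}_2)]\,dt
+[(\mathbf{s}_1,\vv_2)+(\mathbf{s}_2,\vv_1)]\,d\W_t .
\]
\end{lemma}

\begin{proof}
Take an orthonormal basis of $H$ which is orthogonal in $V$, and apply the
finite-dimensional formula to the projections on its first $n$ vectors. The
projectors are contractions and converge strongly, both in $H$ and in $V$, so
dominated convergence applies to every term. The paths are weakly continuous in
$H$, and the formula shows that their norms are continuous.
\end{proof}

Fix $p\in(2,\infty)$. As in \cite{CC25}, the controls are measured by
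\[
\|(a,b)\|_{\Hp}=\|a\|_{W_p^{1-1/p}(\Gamma)}+\|\partial_ta\|_{H^{-1/2}(\Gamma)}
+\|b\|_{W_p^{-1/p}(\Gamma)}+\|b\|_{L_2(\Gamma)}+\|\partial_tb\|_{H^{-1/2}(\Gamma)} .
\]
The space $W_p^{1-1/p}(\Gamma)$ embeds in $H^{1/2}(\Gamma)\cap L_\infty(\Gamma)$.
Its elements are multipliers of $H^{1/2}(\Gamma)$, because those of $W^1_p(\OO)$
are multipliers of $H^1(\OO)$. The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The filtration $\{\mathcal F_t\}$ of $(\Omega,\mathcal F,P)$ is
generated by $\W$ and by a $\sigma$-field $\mathcal F_0$ which is independent of
$\W$ and contains the null sets.
\item[(A2)] $\y_0\in L_\infty(\Omega;X)$ is $\mathcal F_0$-measurable, and
$\y_d\in L_2(\Omega\times\OO_T)$ is predictable.
\item[(A3)] $\A$ consists of predictable pairs with $\int_\Gamma a\,d\gamma=0$
and $\|(a,b)\|_{\Hp}\leqslant R$ a.e.\ in $\Omega\times(0,T)$, for a fixed $R$.
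\item[(A4)] $\G:[0,T]\times X\to H^m$ is measurable and G\^ateaux differentiable
in $\y$. The derivative $\nabla_\y\G$ is bounded, and continuous in $\y$ in the
operator norm. For some $L>0$,
\begin{equation}\label{GG}
\|\G(t,\y)\|_2^2\leqslant\frac{L}{1+\|\y\|_2^2}.
\end{equation}
\end{itemize}
The domain of $\G(t,\cdot)$ is $X$ because the state is not in $H$ when
$a\neq0$. Predictability of $\y_d$ is no restriction: passing to its predictable
projection changes $J$ by a constant. The further hypotheses of \cite{CC25}
(compactness of $\A$, a bound for $\nabla_\y\G$ on $V$, and the smallness
condition) are not needed. Constants $C$ depend on the data, but not on
$\omega$, $t$ or the control.

\begin{definition}
A solution of \eqref{NS} is a process $\y=\uu+Na$, where $\uu$ is adapted with
paths in $C([0,T];H)\cap L_2(0,T;V)$, $\uu(0)=\PP\y_0$, and for all $\ph\in V$
\begin{gather*}
d(\uu,\ph)=\Phi(\y,b;\ph)\,dt+(\G(t,\y),\ph)\,d\W_t,\\
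\Phi(\y,b;\ph)=-\nu(\y,\ph)_V-B(\y,\y,\ph)+\nu\int_\Gamma b\,(\ph\cdot\ta)\,d\gamma .
\end{gather*}
\end{definition}

Since $(\uu,\ph)=(\y,\ph)$, this is the variational equation of \cite{CC24},
\cite{CC25}. We have $\y(0)=\y_0$ under the compatibility condition
$a(0)=\y_0\cdot\n$. The formulation of $(\mathcal P)$ presupposes that each
control in $\A$ has a unique solution. This is known \cite[Theorem 3.5]{CC24}.
It is also a case of \cite[Theorem 1.1]{LR}, whose monotonicity and coercivity
conditions follow from Lemma~\ref{mono} below. By \eqref{key},
\[
|\Phi(\y,b;\ph)|\leqslant
C(1+\|\y\|_{H^1})\big(\|\ph\|_V+\kappa(\y)^{1/2}\|\ph\|_2\big),
\]
so Lemma~\ref{Ito} applies to $\uu$.

\section{Exponential integrability and Lipschitz continuity of the state}
\label{sstate}

Both estimates of this section come from one deterministic inequality.

\begin{lemma}\label{mono}
Let $(a,b)$ and $(a',b')$ have $\Hp$-norm at most $R$, and let their difference
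have norm at most $\varepsilon\leqslant2R$. Let $\y=\uu+Na$ and $\y'=\uu'+Na'$
with $\uu,\uu'\in V$, and put $\vv=\uu'-\uu$. Then
\[
2\Phi(\y',b';\vv)-2\Phi(\y,b;\vv)\leqslant
-\nu\|\vv\|_V^2+C(1+\|\y\|_{H^1}^2)(\varepsilon^2+\|\vv\|_2^2).
\]
\end{lemma}

\begin{proof}
Put $\ff=N(a'-a)$, so that $\y'-\y=\vv+\ff$ and
$\|\ff\|_{H^1}\leqslant C\varepsilon$. By \eqref{skew},
\[
B(\y',\y',\vv)-B(\y,\y,\vv)
=\frac12\int_\Gamma a'|\vv|^2\,d\gamma+B(\y,\ff,\vv)+B(\vv+\ff,\y+\ff,\vv).
\]
By \eqref{GN}, each of these three terms is bounded in modulus by
\[
C(1+\|\y\|_{H^1})(\varepsilon+\|\vv\|_2)\|\vv\|_V .
\]
So are $\nu(\ff,\vv)_V$ and $\nu\int_\Gamma(b'-b)(\vv\cdot\ta)\,d\gamma$. The only
other term of $\Phi(\y',b';\vv)-\Phi(\y,b;\vv)$ is $-\nu\|\vv\|_V^2$, and Young's
inequality finishes the proof.
\end{proof}

\begin{proposition}\label{expo}
For every $k>0$ and every control in $\A$, the state satisfies
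\[
\E\exp\big(k\tn{\y}^3\big)+\E\exp\Big(k\int_0^T\kappa(\y)\,dt\Big)\leqslant C_k .
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{mono} to compare $(\y,a,b)$ with $(0,0,0)$. It\^o's formula
then gives
\[
\|\uu(t)\|_2^2+\nu\int_0^t\|\uu\|_V^2\,ds\leqslant C+C\int_0^t\|\uu\|_2^2\,ds+M_t,
\qquad M_t=2\int_0^t(\G(s,\y),\uu)\,d\W_s .
\]
By Gr\"onwall's lemma, applied pathwise, $\tn{\y}^2\leqslant C(1+M^*)$. Since
$\|\uu\|_2=\|\PP\y\|_2\leqslant\|\y\|_2$, assumption \eqref{GG} gives
$\langle M\rangle_T\leqslant4LT$. By \eqref{Bern},
$\E\exp(k(M^*)^{3/2})\leqslant C_k$ for every $k$. It remains to note that
$\int_0^T\kappa(\y)\,dt\leqslant C(1+\tn{\y}^3)$.
\end{proof}

\begin{proposition}\label{lip}
Let $\y,\y'$ be the states of two different controls in $\A$, and let
$\varepsilon$ be the distance between these controls in
$L_\infty(\Omega\times(0,T);\Hp)$. Then, for every $k>0$,
\[
\E\,\tn{\y'-\y}^k\leqslant C_k\,\varepsilon^k .
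\]
\end{proposition}

\begin{proof}
Let $\vv=\uu'-\uu$ and
$Z_t=\varepsilon^2+\|\vv(t)\|_2^2+\nu\int_0^t\|\vv\|_V^2\,ds$. By (A4),
$\|\G(t,\y')-\G(t,\y)\|_2^2\leqslant CZ$. So It\^o's formula and
Lemma~\ref{mono} give
\[
dZ\leqslant C(1+\|\y\|_{H^1}^2)Z\,dt+Z\,dM,\qquad Z_0=\varepsilon^2,
\]
where $dM=2Z^{-1}(\G(t,\y')-\G(t,\y),\vv)\,d\W_t$ and
$\langle M\rangle_T\leqslant C$. It\^o's formula for $\log Z$ now yields
\[
\tn{\y'-\y}^2\leqslant C\sup_{t\leqslant T}Z_t
\leqslant C\varepsilon^2\exp\big(C\tn{\y}^2+M^*\big).
\]
The exponential has all moments by Proposition~\ref{expo} and \eqref{Bern}.
\end{proof}

\section{Adjoint equation}\label{sadj}

Fix $(a,b)\in\A$ with state $\y$. Write $\kappa=\kappa(\y(t))$ and
$S=\nabla_\y\G(t,\y(t))$. For a predictable $\U\in L_2(\Omega\times\OO_T)$, the
adjoint system is
\begin{equation}\label{adj}
\left\{
\begin{array}{ll}
-d\p=[\nu\Delta\p+2D(\p)\y-\nabla\pi+S^T\q+\U]\,dt-\q\,d\W_t,\quad\dv\p=0
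 &\text{in }\OO_T,\\[1mm]
\p\cdot\n=0,\qquad[2D(\p)\n+(\alpha+\frac a\nu)\p]\cdot\ta=0
 &\text{on }\Gamma_T,\\[1mm]
\p(T)=0&\text{in }\OO .
\end{array}\right.
\end{equation}
The optimality condition involves the normal stress
\begin{equation}\label{stress}
\sigma=\pi-2\nu(D(\p)\n)\cdot\n\qquad\text{on }\Gamma_T .
\end{equation}
For $\ps\in H^1(\OO)$ put
\[
\Lambda(\ps)=(2D(\p)\y+S^T\q+\U,\ps)-\nu(\p,\ps)_V
-\int_\Gamma a\,(\p\cdot\ps)\,d\gamma .
\]
By Green's formula, the weak form of \eqref{adj}--\eqref{stress} is
\begin{equation}\label{weak}
-d(\p,\ps)=[\Lambda(\ps)+(\pi,\dv\ps)-\langle\sigma,\ps\cdot\n\rangle]\,dt
-(\q,\ps)\,d\W_t,\qquad\forall\ps\in H^1(\OO).
\end{equation}

\begin{definition}\label{defadj}
A solution of \eqref{adj} is a predictable process $(\p,\q,\pi,\sigma)$
satisfying \eqref{weak}, $\p(T)=0$ and $\int_\OO\pi\,d\mathbf{x}=0$, such that
\begin{gather*}
\p\in L_r(\Omega;C([0,T];H)\cap L_2(0,T;V)),\qquad
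\q\in L_r(\Omega;L_2(0,T;H^m)),\\
(\pi,\sigma)\in L_{4/3}(\Omega\times(0,T);L_2(\OO)\times H^{-1/2}(\Gamma))
\end{gather*}
for some $r>4/3$.
\end{definition}

This class contains the strong solutions considered in \cite[Section 10]{CC25},
with $\sigma$ given by \eqref{stress}. Since $\p$ and the components of $\q$ are
orthogonal to gradients, \eqref{weak} is equivalent to the two equations
\begin{align}
-d(\p,\ph)&=\Lambda(\ph)\,dt-(\q,\ph)\,d\W_t,&&\forall\ph\in V,\label{wV}\\
\Lambda(\nabla h)&=\langle\sigma,\partial_\n h\rangle-(\pi,\Delta h),
&&\forall h\in H^2(\OO),\text{ a.e. in }\Omega\times(0,T).\label{wP}
\end{align}
All our estimates for \eqref{wV} reduce to the next lemma.

\begin{lemma}\label{back}
Let $Y\geqslant0$ be a continuous semimartingale with local martingale part $M$,
such that $Y_T=0$ and $\E\sup_tY_t^{2/3}<\infty$. Let $Q,\ell\geqslant0$ be
predictable processes with integrable paths, and assume that
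\[
dY\geqslant(Q-\ell)\,dt+dM,\qquad d\langle M\rangle\leqslant6\,YQ\,dt .
\]
Then, for every $k>2/3$,
\[
\E\sup_tY_t^k+\E\Big(\int_0^TQ\,dt\Big)^k
\leqslant C_k\,\E\Big(\int_0^T\ell\,dt\Big)^k .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. For $\eta>0$ let
$Z_t=\eta+Y_t+\int_0^t\ell\,ds$. Then $dZ\geqslant Q\,dt+dM$, and
\[
dZ^{2/3}\geqslant\tfrac23Z^{-1/3}\Big(Q\,dt-\frac{d\langle M\rangle}{6Z}+dM\Big)
\geqslant\tfrac23Z^{-1/3}\,dM .
\]
Having an integrable supremum, $Z^{2/3}$ is a submartingale. Doob's inequality
with exponent $3k/2>1$ gives
$\E\sup_tZ_t^k\leqslant C\,\E(\eta+\int_0^T\ell\,dt)^k$.

Next, let $I_j=\int_0^\theta Q\,dt$, where $\theta\leqslant T$ is the first time
at which the integral reaches $j$ (and $\theta=T$ if it never does). Then
$I_j\leqslant Z_\theta-M_\theta$, so the Burkholder-Davis-Gundy inequality gives
\[
\E I_j^k\leqslant C\,\E\sup_tZ_t^k+C\,\E\big(I_j\sup_tZ_t\big)^{k/2}
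\leqslant C\,\E\sup_tZ_t^k+\tfrac12\E I_j^k .
\]
Let $j\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proposition}\label{exadj}
Let $\U\in L_s(\Omega;L_2(\OO_T))$ be predictable, with $2\leqslant s<\infty$.
Then \eqref{adj} has a unique solution, and for $4/3<r<s$
\begin{equation}\label{estadj}
\E\,\tn{\p}^r+\E\,\|\q\|_{L_2(\OO_T)}^r
\leqslant C_{r,s}\|\U\|_{L_s(\Omega;L_2(\OO_T))}^r .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. A priori estimate and uniqueness.}
By \eqref{key}, for $\ph\in V$,
\[
|\Lambda(\ph)|\leqslant C\|\p\|_V(\|\ph\|_V+\kappa^{1/2}\|\ph\|_2)
+C(\|\q\|_2+\|\U\|_2)\|\ph\|_2 ,
\]
so Lemma~\ref{Ito} applies to any solution of \eqref{wV}. Moreover, \eqref{GN},
\eqref{key} and Young's inequality give
\begin{equation}\label{coer}
2\Lambda(\p)\leqslant-\nu\|\p\|_V^2+\tfrac13\|\q\|_2^2+\|\U\|_2^2
+C_1\kappa\|\p\|_2^2 .
\end{equation}
Let $\rho_t=\exp(C_1\int_0^t\kappa\,ds)$. By Proposition~\ref{expo}, $\rho_T$ has
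all moments. Since
\[
d\|\p\|_2^2=[\|\q\|_2^2-2\Lambda(\p)]\,dt+2(\q,\p)\,d\W_t,
\]
the hypotheses of Lemma~\ref{back} hold with
\[
Y=\rho\|\p\|_2^2,\qquad Q=\rho\big(\nu\|\p\|_V^2+\tfrac23\|\q\|_2^2\big),\qquad
\ell=\rho\|\U\|_2^2 .
\]
That lemma with $k=r/2$ and H\"older's inequality give \eqref{estadj}. As the
equation is linear, $(\p,\q)$ is unique.

\textit{Step 2. Existence.}
Let $V_n$ be any increasing sequence of finite-dimensional subspaces with dense
union in $V$. Let $\chi_n=1_{\{\kappa\leqslant n\}}$, and let $\Lambda_n$ be
$\Lambda$ with $(\p_n,\q_n)$ in place of $(\p,\q)$ and $2\chi_nD(\p_n)\y$ as the
convective term. We look for $(\p_n,\q_n)$ with values in $V_n\times V_n^m$ such
that
\begin{equation}\label{gal}
(\p_n(t),\ph)=\int_t^T\Lambda_n(\ph)\,ds-\int_t^T(\q_n,\ph)\,d\W_s,
\qquad\forall\ph\in V_n .
\end{equation}
This is a finite-dimensional linear backward equation with bounded coefficients
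and a square integrable free term. By (A1) and \cite{PP}, it has a solution with
$\E\sup_t\|\p_n\|_2^2+\E\int_0^T\|\q_n\|_2^2\,dt<\infty$. Inequality \eqref{coer}
also holds for $\Lambda_n$, so $(\p_n,\q_n)$ satisfies \eqref{estadj} uniformly
in $n$.

A subsequence therefore converges weakly in $L_r(\Omega;L_2(0,T;V\times H^m))$ to
a predictable pair $(\p,\q)$. The limit satisfies \eqref{estadj}, because the
left side is convex and, by Fatou's lemma, lower semicontinuous on this space.

For fixed $\ph\in\bigcup_nV_n$, dominated convergence shows that
$\chi_n\,\y\otimes\ph\to\y\otimes\ph$ strongly in
$L_{r/(r-1)}(\Omega;L_2(\OO_T))$. Every other term of \eqref{gal} is a fixed
bounded linear map of $(\p_n,\q_n,\U)$ into $L_1(\Omega\times(0,T))$. So
\eqref{gal} passes to the limit for a.e.\ $(\omega,t)$, and by density it holds
for all $\ph\in V$. Its right side defines a version of $\p$ which is continuous
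in $V'$, hence bounded in $H$, and which satisfies \eqref{wV} and $\p(T)=0$. By
Lemma~\ref{Ito} this version is continuous in $H$.

\textit{Step 3. Pressure and normal stress.}
The range of the isomorphism \eqref{Neu} is a closed hyperplane. So the
functional $h\mapsto\Lambda(\nabla h)$ has a representation \eqref{wP}, which is
unique up to adding the same constant to $\pi$ and $\sigma$. The condition
$\int_\OO\pi\,d\mathbf{x}=0$ fixes this constant. Then $(\pi,\sigma)$ is a bounded
linear function of $\Lambda\in H^1(\OO)'$. Hence it is predictable, and
\[
\|\pi\|_2+\|\sigma\|_{H^{-1/2}(\Gamma)}\leqslant
C\big((1+\|\y\|_4)\|\p\|_V+\|\q\|_2+\|\U\|_2\big).
\]
The right side is in $L_{4/3}(\Omega\times(0,T))$ by \eqref{estadj} and
Proposition~\ref{expo}.
\end{proof}

\section{Regularity of the adjoint state}\label{sreg}

This section shows that \eqref{adj} and \eqref{stress} hold pointwise whenever the
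stationary Stokes problem is $H^2$-regular in $\OO$, in the following sense.
\begin{itemize}
\item[(R)] For $\bg\in H$ and $\beta\in H^{1/2}(\Gamma)$, the solution $\vv\in V$ of
\[
(\vv,\ph)_V=(\bg,\ph)+\int_\Gamma\beta\,(\ph\cdot\ta)\,d\gamma,\qquad
\forall\ph\in V,
\]
is in $H^2(\OO)$, satisfies $[2D(\vv)\n+\alpha\vv]\cdot\ta=\beta$ on $\Gamma$, and
$\|\vv\|_{H^2}\leqslant C(\|\bg\|_2+\|\beta\|_{H^{1/2}(\Gamma)})$.
\end{itemize}
This is classical for $\Gamma\in C^3$, see \cite{SS}, \cite{Sai}; rougher domains
are treated in \cite{BS}. The same estimate is invoked in the proof of
\cite[Proposition 8.1]{CC25}.

\begin{proposition}\label{reg}
Assume {\rm(R)}. Then the solution in Proposition~\ref{exadj} satisfies, for
$4/3<r<s$,
\begin{equation}\label{strong}
\begin{gathered}
\p\in L_r(\Omega;C([0,T];V)\cap L_2(0,T;H^2(\OO))),\\
\q\in L_r(\Omega;L_2(0,T;V^m)),\qquad\pi\in L_r(\Omega;L_2(0,T;H^1(\OO))).
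\end{gathered}
\end{equation}
The equation in \eqref{adj} holds in $L_2(\OO)$. The boundary conditions and
\eqref{stress} hold in the sense of traces.
\end{proposition}

\begin{proof}
By (A3) and \eqref{GN} there is a constant $\lambda_0$ such that the symmetric
forms
\[
\fa_t(\vv,\ph)=\nu(\vv,\ph)_V+\int_\Gamma a(t)(\vv\cdot\ph)\,d\gamma
+\lambda_0(\vv,\ph)
\]
are bounded and coercive on $V$, uniformly in $(\omega,t)$. For $\bg\in H$ define
$K\bg\in V$ by $\fa_t(K\bg,\ph)=(\bg,\ph)$ for all $\ph\in V$. We apply (R) with
$\beta=-\nu^{-1}a\,(K\bg\cdot\ta)$. It shows that $K\bg$ satisfies the boundary
conditions in \eqref{adj}, and that $\|K\bg\|_{H^2}\leqslant C\|\bg\|_2$.

\textit{Step 1. Choice of the Galerkin spaces.}
Give $\mathcal D=H^2(\OO)\cap V$ the norm of $H^2(\OO)$. It is compactly embedded
in $H$, and dense in $V$ by (R). So $H$ has an orthonormal basis $\{\ee_j\}$ which
is an orthogonal basis of $\mathcal D$, with $\mu_j=\|\ee_j\|_{H^2}$
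nondecreasing. Let $V_n=\operatorname{span}\{\ee_1,\dots,\ee_n\}$, and let $\Pi_n$
be the $L_2$-projector onto $V_n$, which is also orthogonal in $\mathcal D$. Since
$\|\cdot\|_{H^1}^2\leqslant C\|\cdot\|_2\|\cdot\|_{H^2}$, we have
\[
\|\Pi_n\ph\|_{H^2}\leqslant\mu_n\|\ph\|_2\quad(\ph\in H),\qquad
\|\ph-\Pi_n\ph\|_V\leqslant C\mu_n^{-1/2}\|\ph\|_{H^2}\quad(\ph\in\mathcal D).
\]
Define $A_n=A_n(\omega,t):V_n\to V_n$ by $(A_n\vv,\ph)=\fa_t(\vv,\ph)$ for
$\ph\in V_n$. We claim that
\begin{equation}\label{disc}
\|\vv\|_{H^2}\leqslant C\|A_n\vv\|_2,\qquad\forall\vv\in V_n,
\end{equation}
with $C$ independent of $n$. Put $\bg=A_n\vv$ and $\dd=K\bg-\vv$. Then $\dd$ is
$\fa_t$-orthogonal to $V_n$, so for every $\ph\in H$
\[
(\dd,\ph)=\fa_t(\dd,K\ph-\Pi_nK\ph)\leqslant C\mu_n^{-1/2}\|\dd\|_V\|\ph\|_2 .
\]
The choice $\ph=\bg$, for which $(\dd,\bg)=\fa_t(\dd,\dd)$, gives
$\|\dd\|_V\leqslant C\mu_n^{-1/2}\|\bg\|_2$. The choice $\ph=\dd$ then gives
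$\|\dd\|_2\leqslant C\mu_n^{-1}\|\bg\|_2$. As $\vv=\Pi_nK\bg-\Pi_n\dd$, we obtain
\eqref{disc}.

\textit{Step 2. Uniform estimate.}
With these spaces, \eqref{gal} reads
\[
d\p_n=(A_n\p_n-\Pi_n\F_n)\,dt+\q_n\,d\W_t,\qquad
\F_n=\lambda_0\p_n+2\chi_nD(\p_n)\y+S^T\q_n+\U .
\]
The finite-dimensional It\^o formula gives
\begin{align*}
d\,\fa_t(\p_n,\p_n)={}&\big[2(A_n\p_n,A_n\p_n-\F_n)+\fa_t(\q_n,\q_n)
+\langle\partial_ta,|\p_n|^2\rangle\big]dt\\
&+2\,\fa_t(\p_n,\q_n)\,d\W_t .
\end{align*}
The first term in the bracket is at least $\|A_n\p_n\|_2^2-\|\F_n\|_2^2$. Also
\[
|\langle\partial_ta,|\p_n|^2\rangle|\leqslant C\big\||\p_n|^2\big\|_{H^1}
\leqslant C\|\p_n\|_{H^2}\|\p_n\|_V .
\]
Applying \eqref{key} to the entries of $D(\p_n)$, and then \eqref{disc}, we get
\[
\|\F_n\|_2^2+|\langle\partial_ta,|\p_n|^2\rangle|\leqslant
\tfrac12\|A_n\p_n\|_2^2+C_2\big(\kappa\,\fa_t(\p_n,\p_n)+\|\q_n\|_2^2+\|\U\|_2^2\big).
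\]
So Lemma~\ref{back} applies with $\rho_t=\exp(C_2\int_0^t\kappa\,ds)$ and
\begin{gather*}
Y=\rho\,\fa_t(\p_n,\p_n),\qquad
Q=\rho\big(\tfrac12\|A_n\p_n\|_2^2+\fa_t(\q_n,\q_n)\big),\\
\ell=C_2\rho\,(\|\q_n\|_2^2+\|\U\|_2^2).
\end{gather*}
By H\"older's inequality and \eqref{estadj}, used with an exponent in $(r,s)$,
the quantity $\E(\int_0^T\ell\,dt)^{r/2}$ is bounded in $n$. Therefore
\[
\E\sup_t\|\p_n\|_V^r+\E\Big(\int_0^T\big(\|A_n\p_n\|_2^2+\|\p_n\|_{H^2}^2
+\|\q_n\|_V^2\big)\,dt\Big)^{r/2}\leqslant C .
\]

\textit{Step 3. Passage to the limit.}
The bounds for $\p_n$ and $\q_n$ pass to $(\p,\q)$ as in
Proposition~\ref{exadj}. A weak limit $\bg$ of $A_n\p_n$ satisfies
$(\bg,\ph)=\fa_t(\p,\ph)$ for all $\ph\in V$. Thus $\p=K\bg$, and the boundary
conditions hold. Let
\[
\F=\nu\Delta\p+2D(\p)\y+S^T\q+\U .
\]
By \eqref{key} and H\"older's inequality, $\F\in L_r(\Omega;L_2(\OO_T))$ for every
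$r<s$. Green's formula gives
\[
\Lambda(\ps)=(\F,\ps)-2\nu\int_\Gamma\big((D(\p)\n)\cdot\n\big)(\ps\cdot\n)\,d\gamma .
\]
Let $\tilde\pi\in H^1(\OO)$ have zero mean and $\nabla\tilde\pi=\F-\PP\F$. Then
the pair $(\tilde\pi,\ \tilde\pi-2\nu(D(\p)\n)\cdot\n)$ satisfies \eqref{wP}, so it
equals $(\pi,\sigma)$. Equation \eqref{wV} becomes
$-d\p=(\F-\nabla\pi)\,dt-\q\,d\W_t$.

It remains to prove continuity in $V$. The interpolation space
$[H,\mathcal D]_{1/2}$ is contained in $H\cap H^1(\OO)=V$. It also contains $V$,
because $\mathcal D$ contains the domain of the operator associated with
$(\cdot,\cdot)_V$. So $\sum_j\mu_j(\ph,\ee_j)^2$ is equivalent to $\|\ph\|_V^2$.
With this norm, Lemma~\ref{Ito} applies to the pair $\mathcal D\subset V$ in place
of $V\subset H$, and gives $\p\in C([0,T];V)$.
\end{proof}

\section{Duality property}\label{sdual}

We keep the notation of Section~\ref{sadj}. Assumption (R) is not used here.

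\begin{proposition}\label{dual}
Let $(a+f,b+g)\in\A$ be a second control, with state $\y+\w$. Then
\begin{equation}\label{duality}
\begin{split}
\E\int_0^T(\U,\w)\,dt={}&\E\int_0^T\Big[\langle\sigma,f\rangle
+\int_\Gamma\big(\nu g\,(\p\cdot\ta)-f\,(\p\cdot\y)\big)\,d\gamma\Big]dt\\
&+\E\int_0^T\big[(\widehat\G-S\w,\q)-B(\w,\w,\p)\big]\,dt,
\end{split}
\end{equation}
where $\widehat\G=\G(t,\y+\w)-\G(t,\y)$.
\end{proposition}

\begin{proof}
Write $\w=\vv+Nf$ with $\vv=\PP\w$. By Lemma~\ref{Ito},
\begin{align*}
d(\vv,\p)={}&\big[\Phi(\y+\w,b+g;\p)-\Phi(\y,b;\p)-\Lambda(\vv)
+(\widehat\G,\q)\big]dt\\
&+\big[(\widehat\G,\p)+(\q,\vv)\big]d\W_t .
\end{align*}
Two applications of \eqref{skew} give
\[
-B(\y,\w,\p)-B(\w,\y,\p)=(2D(\p)\y,\w)
-\int_\Gamma\big(a\,(\p\cdot\w)+f\,(\p\cdot\y)\big)\,d\gamma .
\]
Hence, by the definition of $\Lambda$,
\begin{align*}
\Phi(\y+\w,b+g;\p)-\Phi(\y,b;\p)={}&\Lambda(\w)-(\U,\w)-(S\w,\q)-B(\w,\w,\p)\\
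&+\int_\Gamma\big(\nu g\,(\p\cdot\ta)-f\,(\p\cdot\y)\big)\,d\gamma .
\end{align*}
By \eqref{wP}, $\Lambda(\w)-\Lambda(\vv)=\Lambda(Nf)=\langle\sigma,f\rangle$.

Now integrate over $(0,T)$, using $\vv(0)=0$ and $\p(T)=0$. We have
\begin{equation}\label{cubic}
\int_0^T|B(\w,\w,\p)|\,dt\leqslant C\,\tn{\w}^2\,\tn{\p},
\end{equation}
and the square root of the quadratic variation of the stochastic integral is at
most $C\tn{\w}(\tn{\p}+\|\q\|_{L_2(\OO_T)})$. Since $\tn{\y}$ and $\tn{\w}$ have
all moments, \eqref{estadj} shows that every term is integrable and that the
stochastic integral has mean zero.
\end{proof}

\section{Main result. First-order optimality condition}\label{smain}

Call $(f,g)$ a \emph{feasible direction} at $(a,b)\in\A$ if
$(a,b)+\theta(f,g)\in\A$ for some sequence of positive numbers $\theta\to0$. Let
$\mathcal K(a,b)$ be the closed convex cone generated by these directions in
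$L_4(\Omega\times(0,T);\Hp)$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)}, with arbitrary $\nu>0$ and $L>0$. Let $(a,b)$ be a
solution of $(\mathcal P)$, with state $\y$. Then the adjoint system \eqref{adj}
with $\U=\y-\y_d$ has a unique solution $(\p,\q,\pi,\sigma)$, and
\begin{equation}\label{opt}
\begin{split}
\E\int_{\Gamma_T}\Big\{(f-a)\big[\pi-(\p\cdot\y)-2\nu(D(\p)\n)\cdot\n\big]
+\nu(g-b)(\p\cdot\ta)&\\
+\lambda_1a(f-a)+\lambda_2b(g-b)\Big\}\,d\gamma dt&\geqslant0
\end{split}
\end{equation}
for all $(f,g)\in L_4(\Omega\times(0,T);\Hp)$ such that
$(f-a,g-b)\in\mathcal K(a,b)$. In particular, \eqref{opt} holds for all
$(f,g)\in\A$ if $\A$ is convex. Here $\pi-2\nu(D(\p)\n)\cdot\n$ stands for
$\sigma\in H^{-1/2}(\Gamma)$.

If {\rm(R)} holds, for instance if $\Gamma\in C^3$, then the solution is strong
and all terms of \eqref{opt} are ordinary traces. It has the regularity
\eqref{strong} for every $r<2$, and also for $r=2$ if
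$\y_d\in L_4(\Omega;L_2(\OO_T))$.
\end{theorem}

\begin{proof}
The assertions about the adjoint system are Propositions~\ref{exadj} and
\ref{reg}, with $s=2$ or $s=4$. Define
\[
I(f,g)=\E\int_0^T\Big[\langle\sigma,f\rangle+\int_\Gamma\big(\nu g\,(\p\cdot\ta)
-f\,(\p\cdot\y)+\lambda_1af+\lambda_2bg\big)\,d\gamma\Big]dt .
\]
The processes $\|\sigma\|_{H^{-1/2}(\Gamma)}$ and
$\|\p\|_V(1+\|\y\|_{L_2(\Gamma)})$ are in $L_{4/3}(\Omega\times(0,T))$. So $I$ is
a bounded linear functional on $L_4(\Omega\times(0,T);\Hp)$. Inequality
\eqref{opt} says that $I(f-a,g-b)\geqslant0$, and it suffices to show that
$I\geqslant0$ on feasible directions.

Let $(a+f,b+g)\in\A$ have state $\y+\w$, and let $\varepsilon$ be the norm of
$(f,g)$ in $L_\infty(\Omega\times(0,T);\Hp)$. Expanding the squares in $J$ and
using \eqref{duality}, we obtain the exact formula
\begin{align*}
J(a+f,b+g)-J(a,b)={}&I(f,g)
+\frac12\,\E\int_{\Gamma_T}(\lambda_1f^2+\lambda_2g^2)\,d\gamma dt\\
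&+\E\int_0^T\Big[\tfrac12\|\w\|_2^2-B(\w,\w,\p)+(\widehat\G-S\w,\q)\Big]dt .
\end{align*}
By Proposition~\ref{lip} and \eqref{cubic}, the terms that are quadratic in
$(f,g)$ or $\w$ are $O(\varepsilon^2)$. For the last term, we have
\[
\|\widehat\G-S\w\|_2\leqslant\eta\,\|\w\|_2,\qquad
\eta=\int_0^1\|\nabla_\y\G(t,\y+\theta\w)-\nabla_\y\G(t,\y)\|\,d\theta .
\]
By (A4) and Proposition~\ref{lip}, $\eta$ is bounded and tends to $0$ in measure
on $\Omega\times(0,T)$ as $\varepsilon\to0$. H\"older's inequality and dominated
convergence give
\[
\E\int_0^T|(\widehat\G-S\w,\q)|\,dt\leqslant
C\big(\E\,\tn{\w}^4\big)^{1/4}
\Big(\E\int_0^T(\eta\|\q\|_2)^{4/3}\,dt\Big)^{3/4}=o(\varepsilon).
\]
Thus
\[
J(a+f,b+g)-J(a,b)=I(f,g)+o(\varepsilon).
\]
A feasible direction $(f,g)$ is bounded, by (A3). Applying the expansion to
$\theta(f,g)$, we find $0\leqslant\theta I(f,g)+o(\theta)$ along a sequence
$\theta\to0^+$. Hence $I(f,g)\geqslant0$.
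\end{proof}

\begin{remark}\label{rem}
One example shows that the three provisions listed in the Introduction are
necessary. Take $\G=0$, $\y_0=0$ and $\A=\{(0,0)\}$, so that $\y=0$. The
smallness condition of \cite{CC25} is met, since $L$ can be taken arbitrarily
small. Let $\ee\in V$ be an eigenfunction, $(\ee,\ph)_V=\mu(\ee,\ph)$ for all
$\ph\in V$, with nonzero trace on $\Gamma$. It exists because the eigenfunctions
span a dense subspace of $V$. For $\y_d=\ee$ the adjoint state is
\[
\p(t)=-c(t)\,\ee,\qquad c(t)=\frac{1-e^{-\nu\mu(T-t)}}{\nu\mu}.
\]

a) For $f=0$ and $g=\ee\cdot\ta$, the left side of \eqref{opt} equals
$-\nu\|\ee\|_{L_2(\Gamma)}^2\int_0^Tc\,dt<0$. So \eqref{opt} cannot hold for all
$(f,g)$ regardless of $\A$.

b) Suppose that $\p(t)\in H^2(\OO)$ for some $t<T$. Then the trace of $\ee$ is in
$H^{3/2}(\Gamma)$, and so is $\ta=\pm\ee/|\ee|$ on a closed arc where $\ee\neq0$.
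The curvature is then in $H^{1/2}$ on that arc. There are $C^2$-curves whose
curvature is in $H^{1/2}$ on no arc, so $\Gamma\in C^2$ alone does not imply
\eqref{strong}.

c) Suppose that the filtration also carries a Brownian motion $\widetilde\W$
independent of $\W$, and let $\y_d=\widetilde\W_t\,\ee$. Taking conditional
expectations in \eqref{wV} forces $\p(t)=-c(t)\widetilde\W_t\,\ee$. The martingale
part of this process is not an integral with respect to $\W$, so \eqref{adj} has
no solution.
\end{remark}

\end{document}
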